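\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Hp}{\mathcal H_{2\pi,0}}
\newcommand{\Wp}{\mathcal W_{2\pi,0}}
\newcommand{\Q}{\mathscr Q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\PP}{{\rm P}}
\newcommand{\Nul}{{\sf N}}
\newcommand{\Ran}{{\sf R}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
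\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bV}{\boldsymbol V}

\title{A Short Proof of a Time-Periodic Bifurcation Theorem,\\
with Application to Navier-Stokes Flow\\ Past an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Galdi's abstract time-periodic bifurcation theorem.
The equations are written as $A(u,p)u=0$, and the linear operator $A(u,p)$ is
bordered so as to become invertible. In a full neighborhood of the bifurcation
point, this turns the problem into a system whose Jacobian at that point is
triangular, with identities on the diagonal. Existence, uniqueness and parity
of the branch then follow from one application of the Implicit Function
Theorem, with no a priori estimate of the solutions. We also recover the
application to Navier-Stokes flow past a three-dimensional obstacle.
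\end{abstract}

\section{Introduction}

When the Reynolds number exceeds a certain threshold, a steady flow of a
viscous liquid often starts to oscillate, although the data do not depend on
time. The mechanism is the one described by Hopf \cite{Hopf} for ordinary
differential equations. For flow in a bounded region it was established by
Iudovich \cite{Yu}, Joseph \& Sattinger \cite{JS}, and Iooss \cite{Io}.

For flow past a body, $0$ belongs to the essential spectrum of the linearized
operator, and Babenko \cite{Bab} and Sazonov \cite{Saz} were led to work in the
Banach spaces of the steady-state theory. Galdi \cite{GaCyl} observed that the
time average of the solution and its oscillatory part may be sought in
different spaces, the second of which is a Hilbert space. In
\cite[Theorem 3.1]{Ga} he turned this observation into an abstract theorem. It
states that an analytic branch of periodic solutions exists, that it is unique
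up to phase shifts, and that the frequency and the bifurcation parameter are
even functions of the amplitude. The theorem has since been applied to problems
of fluid-structure interaction \cite{GaSph,BGG}.

The usual functional-analytic proofs of results of this kind follow one of two
routes. In the first, one rescales the unknown by its amplitude $\eps$, divides
the equation by $\eps$, and applies the Implicit Function Theorem
\cite{CR1,CR3,Ga}. This gives uniqueness only in a narrow cone around the
critical eigenfunction, and a separate a priori estimate must show that every
small solution, suitably shifted, lies in that cone; see
\cite[(3.14)--(3.25)]{Ga}. In the version of Kawanago \cite{Ka}, the nonlinear
part of the argument is supplied by an earlier two-parameter bifurcation
theorem. The second route is the Lyapunov--Schmidt method
\cite[Chapter VIII]{GS}, \cite[\S I.8]{Ki}. There one splits the spaces, solves
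a first nonlinear equation, shows that the reduced equation inherits the
symmetry under time shifts, factors out the amplitude, and solves a second
nonlinear equation.

Our main objective (Section 3) is a proof of Galdi's theorem that needs neither
the a priori estimate nor the nonlinear reduction. We write the equations as
$A(u,p)u=0$, where $p$ collects the frequency and the parameter, and we border
the \emph{linear} operator $A(u,p)$ with two rows and two columns. A few lines
show that the bordered operator is invertible. Applying its inverse gives an
exact reformulation, \eqref{key} below, that holds for \emph{all} small
solutions and in which the amplitude is already factored out. The Implicit
Function Theorem is then used once, in the original variables, and its
uniqueness clause is the uniqueness we are after. The hypotheses are slightly
weaker than those of \cite{Ga}; see Remark \ref{r:compare}.

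The ingredients are known. The factorization is Hadamard's lemma. Looking for a
solution of a nonlinear eigenvalue problem as an eigenfunction of the problem
with frozen coefficients is an old device; see, e.g., \cite{Wo}. Bordered
operators underlie the perturbation theory of simple eigenvalues \cite{CR2} and
the test functions of numerical bifurcation analysis \cite{GR,Go}, where it is
the Jacobian that is bordered. At the bifurcation point, our bordered operator
is essentially the one inverted in \cite{CR3,Ga,Ka}, and our use of phase
shifts is the classical one. What we have not found in the literature is the
idea of bordering $A(u,p)$ at the unknown solution itself, so as to obtain the
branch and its uniqueness in a single step.

In Section 4, which plays no role in the proof of the abstract theorem, we
check its hypotheses for flow past an obstacle and thus recover
\cite[Theorem 4.1]{Ga}.

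\section{Notation}

Banach spaces are real, and a subscript $\C$ denotes complexification. The null
space and the range of a linear operator $M$ are $\Nul[M]$ and $\Ran[M]$.

Let $\cH$ be a Hilbert space. Its scalar product $\langle\cdot,\cdot\rangle$ is
extended \emph{bilinearly} to $\cH_\C$. Given a closed, densely defined
operator $L_2$ in $\cH$, we write $\cW$ for its domain with the graph norm. For
a $2\pi$-periodic function $w$ we set
\[
\widehat w_k:=\frac1{2\pi}\int_{-\pi}^{\pi}w(\tau)\,\ee^{\ii k\tau}d\tau,\qquad
\overline w:=\widehat w_0,\qquad (T_\delta w)(\tau):=w(\tau+\delta).
\]
We use the following spaces of $2\pi$-periodic functions, with their natural
norms:
\begin{align*}
\Hp&:=\{w\in L^2(-\pi,\pi;\cH):\ \overline w=0\},\\
\Wp&:=\{w\in L^2(-\pi,\pi;\cW):\ w_\tau\in L^2(-\pi,\pi;\cH),\ \overline w=0\}.
\end{align*}
The phase shifts $T_\delta$ are isometries of both. The scalar product of $\Hp$
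is $(w_1|w_2):=\int_{-\pi}^{\pi}\langle w_1,w_2\rangle\,d\tau$.

We take for granted that an integrable function is determined by its Fourier
coefficients, together with three textbook facts (see, e.g., \cite{Ze}).
\begin{itemize}
\item[(i)] A Fredholm operator has closed range. A compact perturbation of it
is Fredholm with the same index. An injective Fredholm operator of index $0$ is
a homeomorphism.
\item[(ii)] The linear homeomorphisms between two Banach spaces form an open
set, on which inversion is analytic (Neumann series).
\item[(iii)] (Implicit Function Theorem.) Let $g(x,\eps)$ be an analytic map
between Banach spaces, defined near $(0,0)$, such that $g(0,0)=0$ and
$D_xg(0,0)$ is a homeomorphism. For every small $r>0$ there is $\eps_0>0$ such
that, for $|\eps|<\eps_0$, the equation $g(x,\eps)=0$ has exactly one solution
with $\|x\|<r$. This solution is analytic in $\eps$.
\end{itemize}

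\section{The Abstract Bifurcation Theorem}

Consider a solution of period $2\pi/\omega$ of an autonomous equation
$u_t+Lu=N(u,\mu)$. Put $\tau=\omega t$, and split the solution into its average
$v$ and its oscillatory part $w$. If the two parts are allowed to lie in
different spaces, one arrives at the system studied in \cite{Ga}:
\begin{equation}\label{sys}
L_1v=N_1(v,w,\mu)\ \ \text{in }\cY,\qquad
\omega\,w_\tau+L_2w=N_2(v,w,\mu)\ \ \text{in }\Hp .
\end{equation}
Here $L_1:\cX\to\cY$ is a bounded linear operator between Banach spaces, $L_2$
is as in Section 2, and $N_1,N_2$ are defined on a ball about the origin of
$\cX\times\Wp\times\R$. That the problem is autonomous means, for our purposes,
only this:
\begin{itemize}
\item[(A)] If $(v,w,\omega,\mu)$ solves \eqref{sys}, so does
$(v,T_\delta w,\omega,\mu)$, for every $\delta\in\R$.
\end{itemize}
We make the following assumptions.
\begin{itemize}
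\item[(H1)] $L_1$ has a bounded inverse $\cY\to\cX$.
\item[(H2)] For some $\omega_0>0$, the number $\nu_0:=\ii\omega_0$ is a simple
eigenvalue of $L_2$; that is, $\Nul[L_2-\nu_0]=\C v_0$ with
$v_0\notin\Ran[L_2-\nu_0]$. None of $2\nu_0,3\nu_0,\dots$ is an eigenvalue.
\item[(H3)] $\Q:=\omega_0\partial_\tau+L_2:\Wp\to\Hp$ is a Fredholm operator of
index $0$.
\item[(H4)] For $j=1,2$, the map $N_j$ is analytic near the origin,
$N_j(0,0,\mu)=0$ for small $\mu$, and $D_{(v,w)}N_j(0,0,0)=0$.
\end{itemize}
We write $R_{011}:=\partial_\mu D_wN_1(0,0,0)$ and
$S_{011}:=\partial_\mu D_wN_2(0,0,0)$. The last assumption involves an adjoint
eigenvector, which we construct first. Note that
\begin{equation}\label{modes}
\widehat{(\Q w)}_k=(L_2-k\nu_0)\,\widehat w_k,\qquad w\in\Wp,\ k\in\mathbb Z .
\end{equation}

\begin{lemma}\label{l:adj}
Under {\rm(H2)} and {\rm(H3)} there is $v_0^*\in\cH_\C$ such that
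$\langle v_0,v_0^*\rangle=1/\pi$ and $\langle f,v_0^*\rangle=0$ for all
$f\in\Ran[L_2-\nu_0]$.
\end{lemma}

\begin{proof}
By \eqref{modes}, $f\in\Ran[L_2-\nu_0]$ if and only if
$\Re[f\ee^{-\ii\tau}]\in\Ran[\Q]$. Hence $\Ran[L_2-\nu_0]$ is closed. As it
does not contain $v_0$, some continuous linear functional vanishes on it and
equals $1/\pi$ at $v_0$.
\end{proof}

Fix such a $v_0^*$ and set, as in \cite{Ga},
\[
v_1:=\Re[v_0\ee^{-\ii\tau}],\qquad v_1^*:=\Re[v_0^*\ee^{\ii\tau}],\qquad
v_2^*:=\Im[v_0^*\ee^{\ii\tau}].
\]
The transversality condition is
\begin{itemize}
\item[(H5)] $(S_{011}v_1|v_1^*)\neq0$.
\end{itemize}
The complex amplitude of $w\in\Hp$ is the number
\[
\ell(w):=(w|v_1^*)+\ii\,(w|v_2^*)=2\pi\langle\widehat w_1,v_0^*\rangle .
\]
From \eqref{modes} and Lemma \ref{l:adj} we read off
\begin{equation}\label{ell}
\ell(\Q w)=0,\qquad \ell\big(\Re[c\,v_0\ee^{-\ii\tau}]\big)=c\ \ (c\in\C),\qquad
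\ell(T_\delta w)=\ee^{-\ii\delta}\ell(w).
\end{equation}
In particular, $\ell(v_1)=1$ and $\ell((v_1)_\tau)=-\ii$.

We now put \eqref{sys} in factored form. Let
\[
u:=(v,w)\in E:=\cX\times\Wp,\qquad p:=(\omega-\omega_0,\mu)\in\R^2,\qquad
\phi:=(0,v_1)\in E,
\]
and write $\ell(u):=\ell(w)$ and $T_\delta u:=(v,T_\delta w)$. System
\eqref{sys} reads $F(u,p)=0$, where
\[
F(u,p):=\big(L_1v-N_1,\ \omega w_\tau+L_2w-N_2\big)\in G:=\cY\times\Hp .
\]
Since $F(0,p)=0$, we have
\begin{equation}\label{fact}
F(u,p)=A(u,p)\,u,\qquad A(u,p):=\int_0^1D_uF(su,p)\,ds .
\end{equation}
Integrating the power series of $D_uF$ term by term, we see that the bounded
operator $A(u,p):E\to G$ is analytic in $(u,p)$ near the origin. By (H4),
$A(0,0)=L_1\oplus\Q$. Since $A(0,p)=D_uF(0,p)$ and $\Q v_1=0$,
\begin{equation}\label{K}
\begin{gathered}
A(0,p)\,\phi=Kp+O(|p|^2),\\
K(\alpha,\beta):=\big(-\beta R_{011}v_1,\ \alpha(v_1)_\tau-\beta S_{011}v_1\big).
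\end{gathered}
\end{equation}
We border $A(u,p)$ with $K$ and $\ell$, and obtain the real-linear operator
\[
B(u,p):\ (y,q)\in E\times\R^2\ \mapsto\ \big(A(u,p)\,y-Kq,\ \ell(y)\big)\in G\times\C .
\]

\begin{lemma}\label{l:B}
Under {\rm(H1)--(H5)}, $B(0,0)$ is a homeomorphism.
\end{lemma}

\begin{proof}
Up to an operator of finite rank, $B(0,0)$ is the direct sum of $L_1$, $\Q$,
and the zero map $\R^2\to\C$. It is therefore Fredholm of index $0$, and we
need only show that it is injective. If it vanishes at $y=(v,w)$,
$q=(\alpha,\beta)$, then
\[
L_1v=-\beta R_{011}v_1,\qquad \Q w=\alpha(v_1)_\tau-\beta S_{011}v_1,\qquad
\ell(w)=0 .
\]
Applying $\ell$ to the second equation gives
$\ii\alpha+\beta\,\ell(S_{011}v_1)=0$. The real part and (H5) yield $\beta=0$.
Hence $\alpha=0$, $v=0$ and $\Q w=0$. By \eqref{modes} and (H2),
$\widehat w_1\in\C v_0$ and $\widehat w_k=0$ for $k\ge2$. As $w$ is real and has
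zero average, $w=\Re[c\,v_0\ee^{-\ii\tau}]$ for some $c\in\C$, and
$c=\ell(w)=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[{Galdi \cite[Theorem 3.1]{Ga}}]\label{t:main}
Assume {\rm(H1)--(H5)} and, for parts {\rm(b)} and {\rm(c)}, property {\rm(A)}.
There is $\eps_0>0$ for which the following statements hold.

\smallskip\noindent
{\rm(a) Existence.} System \eqref{sys} has an analytic family of solutions
\begin{equation}\label{fam}
\big(v(\eps),w(\eps),\omega(\eps),\mu(\eps)\big)\in\cX\times\Wp\times\R_+\times\R,
\qquad|\eps|<\eps_0,
\end{equation}
with $(w(\eps)|v_1^*)=\eps$, $(w(\eps)|v_2^*)=0$, and
\[
v(\eps)=O(\eps^2),\qquad w(\eps)=\eps v_1+O(\eps^2),\qquad
\omega(0)=\omega_0,\qquad\mu(0)=0 .
\]
{\rm(b) Uniqueness.} There is a neighborhood of $(0,0,\omega_0,0)$ in which
every solution $(v,w,\omega,\mu)$ with $(v,w)\ne0$ is a phase shift of a member
of \eqref{fam}. Precisely, there is $\delta$ with $(T_\delta w|v_2^*)=0$, and
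for any such $\delta$ the solution $(v,T_\delta w,\omega,\mu)$ is the member
with $\eps=(T_\delta w|v_1^*)$.

\smallskip\noindent
{\rm(c) Parity.} We have $\omega(-\eps)=\omega(\eps)$ and
$\mu(-\eps)=\mu(\eps)$. Unless $\mu\equiv0$, the function $\mu$ has a fixed
strict sign for $0<|\eps|<\eps_0$, so that the bifurcation is supercritical or
subcritical.
\end{theorem}

\begin{proof}
By Lemma \ref{l:B}, $B(u,p)$ is invertible for $(u,p)$ near the origin, and
\[
\big(\Phi(u,p),\Psi(u,p)\big):=B(u,p)^{-1}(0,1)\in E\times\R^2
\]
is analytic there. By \eqref{K}, $B(0,p)(\phi,p)=(0,1)+O(|p|^2)$, whence
\begin{equation}\label{jet}
\Phi(0,0)=\phi,\qquad \Psi(0,p)=p+O(|p|^2).
\end{equation}
By \eqref{fact}, $B(u,p)(u,0)=(F(u,p),\ell(u))$. This equals $\eps\,(0,1)$
exactly when $(u,0)=\eps\,(\Phi,\Psi)$. Thus, for every real $\eps$,
\begin{equation}\label{key}
\boxed{\ F(u,p)=0,\ \ \ell(u)=\eps
\quad\Longleftrightarrow\quad
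u=\eps\,\Phi(u,p),\ \ \eps\,\Psi(u,p)=0 .\ }
\end{equation}
We therefore consider the system
\begin{equation}\label{red}
u-\eps\,\Phi(u,p)=0,\qquad\Psi(u,p)=0 .
\end{equation}
By \eqref{jet}, it is satisfied at $(u,p,\eps)=(0,0,0)$, where its derivative
with respect to $(u,p)$ is the invertible operator
\[
\begin{pmatrix} I&0\\ D_u\Psi(0,0)&I\end{pmatrix}.
\]
The Implicit Function Theorem gives a small $r\in(0,\omega_0)$ and $\eps_0>0$
such that, for $|\eps|<\eps_0$, system \eqref{red} has exactly one solution
$(u(\eps),p(\eps))$ with $\|u\|+|p|<r$. This solution is analytic in $\eps$ and
vanishes at $\eps=0$.

(a) By \eqref{key}, $F(u(\eps),p(\eps))=0$ and $\ell(u(\eps))=\eps$. By
\eqref{red} and \eqref{jet}, $u(\eps)=\eps\phi+O(\eps^2)$.

(b) The neighborhood $U:=\{(u,p):\|u\|+|p|<r,\ |\ell(u)|<\eps_0\}$ is invariant
under phase shifts. Let $(u,p)\in U$ be a solution with $u\ne0$. By \eqref{ell}
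there is $\delta$ for which $\eps:=\ell(T_\delta u)$ is real. For any such
$\delta$, the pair $(T_\delta u,p)$ satisfies the left side of \eqref{key}, by
(A), and hence the right side. Since $T_\delta u\neq0$, we have $\eps\ne0$. So
$(T_\delta u,p)$ solves \eqref{red}, and it must equal $(u(\eps),p(\eps))$.

(c) For $\eps\ne0$, apply (b) to $(u(\eps),p(\eps))$ with $\delta=\pi$. As
$\ell(T_\pi u(\eps))=-\eps$, we get $p(-\eps)=p(\eps)$. If $\mu\not\equiv0$,
the first nonzero term of its Taylor series thus has even degree, and the last
claim follows after decreasing $\eps_0$.
\end{proof}

\begin{remark}\label{r:compare}
Assumptions (H1)--(H4) follow from those with the same labels in \cite{Ga}, and
(H5) is the condition labeled (H6) there. We have dropped the requirement
$R_{011}=0$, and we ask only that $k\nu_0$, $k\ge2$, be no eigenvalue, rather
than a point of the resolvent set.

Property (A) is tacit in the statement of \cite{Ga}, and is invoked in its
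proof, just before formula (3.18). It is automatic when \eqref{sys} comes from
an autonomous equation, and without it (b) and (c) are false. Indeed, take any
$L_1,L_2$ obeying (H1)--(H3), say the identity of $\R$ and the rotation of
$\R^2$ by a right angle, and let
\[
N_1=0,\qquad N_2=\big(\mu-(w|v_1^*)\big)\,w .
\]
Then (H4) and (H5) hold. The family \eqref{fam} is
$(0,\eps v_1,\omega_0,\eps)$, which violates (c), and the further solutions
$(0,\eps T_{\pi/2}v_1,\omega_0,0)$ violate (b).
\end{remark}

\begin{remark}\label{r:cross}
Suppose that $S_{011}$ acts pointwise in time, through a bounded operator
$S:\cW\to\cH$. Then (H5) is Hopf's crossing condition. In fact, $\Ran[\Q]$ has
codimension at most $2$ by Lemma \ref{l:B}, so the proof of Lemma \ref{l:adj}
gives $\cH_\C=\Ran[L_2-\nu_0]\oplus\C v_0$. The Implicit Function Theorem
therefore applies to
\[
(L_2-\mu S)z=\nu z,\qquad\langle z,v_0^*\rangle=1/\pi,
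\]
and yields an analytic eigenpair $(\nu(\mu),z(\mu))$ through $(\nu_0,v_0)$.
Pairing with $v_0^*$, we find
$\nu(\mu)=\nu_0-\pi\mu\langle Sz(\mu),v_0^*\rangle$. Hence
$\nu'(0)=-\ell(S_{011}v_1)$, and (H5) is equivalent to $\Re[\nu'(0)]\ne0$.
\end{remark}

\begin{remark}
The proof is unchanged if $\cH$ is a Banach space, with $v_0^*$ taken in the
dual of $\cH_\C$. If $N_1,N_2$ are only of class $C^k$, $k\ge2$, then $A$,
$\Phi$, $\Psi$ are of class $C^{k-1}$, and $O(|p|^2)$ becomes $o(|p|)$. The
same argument gives a $C^{k-1}$ family with all the stated properties, except
for the assertion on the sign of $\mu$.
\end{remark}

\section{Time-Periodic Bifurcation of Navier-Stokes Flow Past an Obstacle}

Let $\Omega\subset\R^3$ be an exterior domain of class $C^2$. The flow past the
obstacle $\R^3\setminus\Omega$ at Reynolds number $\lambda>0$ is governed by
\begin{equation}\label{NS}
\begin{gathered}
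\bV_t+\lambda(\bV-\be_1)\cdot\nabla\bV=\Delta\bV-\nabla\Pi,\qquad
{\rm div}\,\bV=0\qquad\text{in }\Omega\times\R,\\
\bV=\be_1\ \text{ on }\partial\Omega,\qquad \bV\to\boldsymbol0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
We use the function spaces of \cite{Ga}, which incorporate the condition at
infinity, and we check the hypotheses along the same general lines.

Let $H_q$ be the closure in $L^q(\Omega)$ of the solenoidal test fields, and
let $\PP$ be the Helmholtz projection onto it. Set
$Z^{2,2}:=W^{2,2}\cap W_0^{1,2}\cap H_2$. Let $X^{2,4/3}$ be the Banach space
of fields with finite norm
\[
\|\bu\|_4+\|\nabla\bu\|_2+\|\nabla\bu\|_{12/5}+\|\partial_1\bu\|_{4/3}+\|D^2\bu\|_{4/3},
\]
and let $X_0^{2,4/3}$ be its subspace of solenoidal fields with zero trace. We
shall use the embedding $W^{2,2}\subset W^{1,4}\cap L^{12}$ and the H\"older
inequalities
\begin{equation}\label{Hol}
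\begin{gathered}
\|\ba\cdot\nabla\bb\|_{4/3}\le\|\ba\|_4\|\nabla\bb\|_2,\\
\|\ba\cdot\nabla\bb\|_2\le
\min\big\{\|\ba\|_4\|\nabla\bb\|_4,\ \|\ba\|_{12}\|\nabla\bb\|_{12/5}\big\}.
\end{gathered}
\end{equation}

Let $\bu_0\in X^{2,4/3}$ be a steady solution of \eqref{NS} at
$\lambda=\lambda_0$, with pressure gradient in $L^{4/3}$. The expression
\[
L(\lambda,\bu)\,\bv:=-\PP\big[\Delta\bv+\lambda(\partial_1\bv-\bu\cdot\nabla\bv-\bv\cdot\nabla\bu)\big],
\]
taken at $(\lambda_0,\bu_0)$, defines two operators,
\[
\sL_1:\cX:=X_0^{2,4/3}\to\cY:=H_{4/3},\qquad
\sL_2:\cW:=Z^{2,2}\to\cH:=H_2 .
\]
We quote two linear results. First, $\sL_1$ is Fredholm of index $0$
\cite[Theorem 3.1]{GaRa}. Second, the Stokes operator $\sA:=-\PP\Delta$ with
domain $Z^{2,2}$ is self-adjoint in $H_2$, satisfies
$\langle\sA\bw,\bw\rangle=\|\nabla\bw\|_2^2$, and has graph norm equivalent to
the $W^{2,2}$-norm \cite[\S III.2]{So}.

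\begin{proposition}\label{p:lin}
The operator $\sL_2$ is closed in $H_2$, with graph norm equivalent to the
$W^{2,2}$-norm, and it satisfies {\rm(H3)} for every $\omega_0>0$.
\end{proposition}

\begin{proof}
Write $\sL_2=\sA-\lambda_0\PP\partial_1+\lambda_0\sK$, with
$\sK\bw:=\PP[\bu_0\cdot\nabla\bw+\bw\cdot\nabla\bu_0]$. Approximate the
coefficients $\bu_0$ in $L^4$ and $\nabla\bu_0$ in $L^{12/5}$ by bounded
functions of bounded support. By \eqref{Hol}, $\sK:Z^{2,2}\to H_2$ is then a
norm limit of operators $\sK_n$ with
\[
\|\sK_n\bw\|_2\le c_n\|\bw\|_{W^{1,2}(\Omega\cap\{|x|<n\})}.
\]
Since $\|\nabla\bw\|_2^2\le\|\sA\bw\|_2\|\bw\|_2$, it follows that $\sL_2-\sA$
has relative bound zero with respect to $\sA$. This proves the first two
claims. Moreover, by the Aubin--Lions lemma each $\sK_n$, and hence $\sK$, is
compact from $\Wp$ to $\Hp$.

It remains to show that
$\Q_\lambda:=\omega_0\partial_\tau+\sA-\lambda\PP\partial_1:\Wp\to\Hp$ is
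invertible for $\lambda=\lambda_0$. For $\lambda=0$ this follows by Fourier
series, because for $k\neq0$ the operator $\sA-\ii k\omega_0$ is invertible and
$\|(\sA-\ii k\omega_0)z\|_2^2=\|\sA z\|_2^2+k^2\omega_0^2\|z\|_2^2$. For
$0\le\lambda\le\lambda_0$, testing $\Q_\lambda\bw=\boldsymbol f$ with $\bw$ and
with $\bw_\tau$ gives, in the space-time $L^2$-norm,
\[
\|\nabla\bw\|^2\le\|\boldsymbol f\|\,\|\bw\|,\qquad
\omega_0\|\bw_\tau\|\le\|\boldsymbol f\|+\lambda_0\|\nabla\bw\| .
\]
Also $\|\bw\|\le\|\bw_\tau\|$, since $\overline{\bw}=\boldsymbol0$. Hence
$\|\bw_\tau\|+\|\nabla\bw\|\le c\|\boldsymbol f\|$ and, by the equation,
$\|\sA\bw\|\le c'\|\boldsymbol f\|$, with constants independent of $\lambda$.
The method of continuity completes the proof.
\end{proof}

Assume now that $\Nul[\sL_1]=\{0\}$, so that (H1) holds. By \eqref{Hol}, the map
\[
(\bu,\lambda)\in(\bu_0+\cX)\times\R\ \mapsto\
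-\PP\big[\Delta\bu+\lambda(\partial_1\bu-\bu\cdot\nabla\bu)\big]\in\cY
\]
is a continuous polynomial. It vanishes at $(\bu_0,\lambda_0)$, where its
derivative in $\bu$ is $\sL_1$. Thus $\bu_0$ lies on an analytic branch
$\bu(\lambda)$ of steady solutions. Set $\mu:=\lambda-\lambda_0$ and
$M(\mu):=L(\lambda_0,\bu_0)-L(\lambda,\bu(\lambda))$. For
$\bV=\bu(\lambda)+\bv+\bw(\omega t)$ with $(\bv,\bw)\in\cX\times\Wp$, problem
\eqref{NS} takes the form \eqref{sys}, with $L_j=\sL_j$ and
\begin{equation}\label{N}
\begin{aligned}
N_1&=M(\mu)\bv-\lambda\PP\big[\bv\cdot\nabla\bv+\overline{\bw\cdot\nabla\bw}\,\big],\\
N_2&=M(\mu)\bw-\lambda\PP\big[\bv\cdot\nabla\bw+\bw\cdot\nabla\bv
+\bw\cdot\nabla\bw-\overline{\bw\cdot\nabla\bw}\,\big].
\end{aligned}
\end{equation}

\begin{proposition}\label{p:non}
The maps \eqref{N} satisfy {\rm(H4)}, property {\rm(A)} holds, and $S_{011}$
acts pointwise in time through $S=M'(0)$.
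\end{proposition}

\begin{proof}
The identity
$\frac{d}{d\tau}\big(\|\bw\|_2^2+\|\nabla\bw\|_2^2\big)=2\langle\bw+\sA\bw,\bw_\tau\rangle$
shows that $\Wp$ embeds in $L^\infty(-\pi,\pi;W^{1,2})$, and so in
$L^\infty(-\pi,\pi;L^4)$. By this and \eqref{Hol}, $N_1$ and $N_2$ are
continuous polynomials in $(\lambda,\bu(\lambda),\bv,\bw)$, with values in
$\cY$ and $\Hp$, respectively. They are therefore analytic in $(\bv,\bw,\mu)$.
A phase shift of $\bw$ leaves $N_1$ unchanged and shifts $N_2$, which gives
(A). The other claims are read off from \eqref{N}, since $M(0)=0$.
\end{proof}

Propositions \ref{p:lin} and \ref{p:non}, Remark \ref{r:cross} and Theorem
\ref{t:main} together give the following result.

\begin{theorem}[{Galdi \cite[Theorem 4.1]{Ga}}]
Suppose that $\Nul[\sL_1]=\{0\}$, that $\sL_2$ satisfies {\rm(H2)}, and that
the eigenvalue $\nu(\mu)$ of $\sL_2-\mu M'(0)$ issuing from $\ii\omega_0$ has
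$\Re[\nu'(0)]\neq0$. Then \eqref{NS} has an analytic family of time-periodic
solutions
\[
\bV=\bu(\lambda_0+\mu(\eps))+\bv(\eps)+\bw(\eps)\big(\omega(\eps)\,t\big),
\qquad(\bv(\eps),\bw(\eps))\in X_0^{2,4/3}\times\Wp,
\]
for which statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{t:main}
hold.
\end{theorem}

\end{document}
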